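\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist{leftmargin=*,topsep=2pt,itemsep=2pt,parsep=0pt}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fe}{\mathfrak e}\newcommand{\fm}{\mathfrak m}
\newcommand{\bS}{\mathbb S}\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}\newcommand{\bZ}{\mathbb Z}
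\newcommand{\bE}{\mathbb E}\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}\newcommand{\vp}{\vec p}
\newcommand{\Ltp}{L_{\rm tp}}\newcommand{\Lsp}{L_{\rm sp}}
\newcommand{\tad}{\operatorname{tad}}
\newcommand{\const}{\mathrm{const}\,}

\begin{document}
\title{The Small Field Parabolic Flow for Lattice Bosons:\\
\Large Fluctuation Integral and Renormalization\\ Without Gradient Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
As part of their program on symmetry breaking in a weakly interacting lattice Bose gas, Balaban, Feldman, Kn\"orrer and Trubowitz proved a representation of the effective action along the small field parabolic flow. We give a short proof of that theorem. One estimate on the fluctuation integral and one fixed point equation renormalize all the couplings together. The remainder has degree at least eight, and its bound involves no restriction on the gradient of the field.
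\end{abstract}

\tableofcontents
\newpage

The small field parabolic flow, surveyed in \cite{ParOv}, starts from an action $\cA_0$ for a Bose gas on a $1+3$ dimensional lattice. It applies to $e^{\cA_0}$ a sequence of approximate block spin transformations $\bT_n^{(SF)}$ and scalings $\bS$. The main result, \cite[Theorem 1.17]{PAR1}, says that the action keeps its form, with a chemical potential that grows like $L^{2n}$ and an interaction that shrinks like $L^{-n}$. Thus a potential well develops. The only proof known to us consists of the algebra in \cite{PAR1}, the nonlinear estimates on background and critical fields in \cite{BGE}, and the induction step in \cite{PAR2}.

This paper replaces all three parts. The savings come from the following changes.
\begin{itemize}
\item Every term of degree at most six produced by the fluctuation integral is absorbed into the couplings. The rest contracts by its degree alone. So we need no separate weight for gradients, no expression of the derivatives of the background and critical fields through $\partial_\nu\psi$, and no localization of quartic monomials.
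\item The fluctuation integral is evaluated once, in one norm, with a second order error. This is accurate enough even for the chemical potential, so the degree by degree analysis of \cite[Lemma 5.7, Proposition 5.8]{PAR2} drops out.
\item The action is stationary at the background field, which gives a one line formula for its dependence on the couplings. A single contraction then determines all the new couplings. It replaces \cite[Lemmas 6.2--6.6]{PAR2}.
\end{itemize}

We quote two results, both of which are also inputs to \cite{PAR2}: bounds on the linear operators of the free theory \cite{POA}, and a general bound on the logarithm of an integral with respect to a product measure \cite{CPC}. They are stated in \S\ref{secQuoted}. No lemma of \cite{PAR1,PAR2,BGE} is used in the proof.

Much of the framework is inherited. The form of the action, the weights, the numbers $\mu_n^*$, the gain from a ratio of field weights, and the conversion of $\psi$ to $\phi$ by a left inverse all come from \cite{PAR1,PAR2}. The composition identities of \S\ref{secFields} are standard for block spins; see \cite{GK,Dim,BlockSpin}. The substitution estimate is that of \cite{SUB}. We include the short proofs.

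The theorem is stated in \S\ref{secSetting}, and the induction step occupies \S\S\ref{secFields}--\ref{secRen}. Appendix~\ref{appMu} evaluates $\mu_n^*$. Appendices~\ref{appLoc} and~\ref{appNorm} contain elementary facts on quadratic forms and norms.

\section{The Setting and the Main Theorem}\label{secSetting}

\subsection{Lattices, operators and the block spin transformation}

Let $L$ be a large odd integer, and let $\Ltp,\Lsp$ be powers of $L$. Set
\[
\cX_j^{(n)}=\big(L^{-2j}\bZ/L^{-2(n+j)}\Ltp\bZ\big)\times
\big(L^{-j}\bZ^3/L^{-(n+j)}\Lsp\bZ^3\big),\qquad \cX_n=\cX_n^{(0)}.
\]
At scale $n$, fields $\psi$ live on the unit lattice $\cX_0^{(n)}$ and fields $\phi$ on the fine lattice $\cX_n$. We consider only scales at which the unit lattice exists, so that $L^{2n}\le\Ltp$ and $L^n\le\Lsp$. On $\cX_j^{(n)}$ write $\int du=L^{-5j}\sum_u$ and $\langle f,g\rangle=\int fg$. Kernels and transposes $A^*$ refer to this integral. For $0\le\nu\le3$, $\partial_\nu$ is the forward difference quotient and $T_\nu$ is translation by the unit vector $e_\nu$. Scaling of points, fields and functions of fields is given by
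\[
\bL(u_0,\mathbf u)=(L^2u_0,L\mathbf u),\qquad
\bS f=L^{3/2}f\circ\bL,\qquad \bS F=F\circ\bS^{-1}.
\]

The kinetic energy $\mathbf h_0$ is a real convolution operator on $\bZ^3$. Its kernel decays exponentially and is even in each coordinate. Its symbol vanishes at $0$ and is at least $c|\mathbf k|^2$ on $[-\pi,\pi]^3$, with $c>0$. Let $\mathbf D_0=1-e^{-\mathbf h_0}T_0$ on $(\bZ/\Ltp\bZ)\times\bZ^3$. Denote the spatial periodizations by $h_0$ and $D_0$.

The operator $Q$ convolves a field on $\cX_0^{(n)}$ with a profile of sum one and restricts the result to $\cX_{-1}^{(n+1)}$. The profile is a fixed even convolution power, at least the fourth, of the normalized indicator function of the centred $L^2\times L\times L\times L$ box. For $n\ge1$ put
\begin{gather*}
Q_n=(\bS Q)^n\bS^{-n},\qquad D_n=L^{2n}\bS^nD_0\bS^{-n},\qquad
\fQ_n=\Big(1+\sum_{j=1}^{n-1}L^{-2j}Q_jQ_j^*\Big)^{-1},\\
S_n=(D_n+Q_n^*\fQ_nQ_n)^{-1},\qquad
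B_{(*)n}=S_n^{(*)}Q_n^*\fQ_n,\qquad
\Delta^{(n)}=\fQ_n-\fQ_nQ_nB_n .
\end{gather*}
Here $(*)$ is an optional star. The conventions $S_0=0$, $B_{(*)0}=1$, $\Delta^{(0)}=D_0$ let us treat the first step with the others. Finally, $C^{(n)}=(L^{-2}Q^*Q+\Delta^{(n)})^{-1}$, and $D^{(n)}$ is its principal square root.

Capital letters denote pairs of independent complex fields, such as $\Phi=(\phi_*,\phi)$. Set
\[
\Phi_1\cdot\Phi_2=\langle\phi_{*1},\phi_2\rangle+\langle\phi_{*2},\phi_1\rangle,
\qquad \cN(\Phi)=\langle\phi_*,\phi\rangle .
\]
Each operator above acts on the starred component with $D_0$ replaced by $D_0^*$. For example, $S_n\Phi=(S_n^*\phi_*,S_n\phi)$ and $B_n\Psi=(B_{*n}\psi_*,B_n\psi)$. Then $D_n$, $S_n$, $\Delta^{(n)}$, $C^{(n)}$, $D^{(n)}$ are symmetric for the dot product. We write $A^t$ for transposes and $F'$ for gradients with respect to it.

\begin{definition}\label{defT}
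Let $U=\cV-\mu\cN$, where
$\cV(\Phi)=\frac12\int V(u_1,\dots,u_4)\,\phi_*(u_1)\phi(u_2)\phi_*(u_3)\phi(u_4)$
and $V$ is symmetric under $u_1\leftrightarrow u_3$ and under $u_2\leftrightarrow u_4$.
\begin{enumerate}
\item The \emph{background field} $\Phi_n(\Psi,U)$ is the critical point in $\Phi$ of
\[
A_n(\Psi,\Phi,U)=\tfrac12(\Psi-Q_n\Phi)\cdot\fQ_n(\Psi-Q_n\Phi)
+\tfrac12\Phi\cdot D_n\Phi+U(\Phi).
\]
For $n=0$ the first term is absent and $\Phi_0=\Psi$.
\item The \emph{critical field} $\Psi_n(\Theta,U)$ is the critical point in $\Psi$ of
\[
\tfrac1{2L^2}(\Theta-Q\Psi)\cdot(\Theta-Q\Psi)+A_n\big(\Psi,\Phi_n(\Psi,U),U\big).
\]
In (a) and (b) we mean the analytic branch that vanishes at the origin. These branches are constructed in \S\ref{secFields}.
\item With the radius $r_n$ of \eqref{eqWeights} below,
\[
(\bT_n^{(SF)}F)(\Theta)=\const\!\!\int_{\|\zeta\|_\infty\le r_n}\prod_{x\in\cX_0^{(n)}}\!\!d^2\zeta(x)\;
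e^{-\frac1{2L^2}(\Theta-Q\Psi)\cdot(\Theta-Q\Psi)}F(\Psi),
\]
where $\Psi=\Psi_n(\Theta,U)+D^{(n)}(\bar\zeta,\zeta)$. Along the flow, $U$ is the current $U_n=\cV_n-\mu_n\cN$.
\end{enumerate}
\end{definition}

\subsection{Norms and symmetries}

For a kernel at scale $n$ and a mass $\fm\ge0$, set
\[
\|K\|_\fm=\max_i\max_{u_i}\int\prod_{j\ne i}du_j\;|K(u_1,\dots,u_d)|\,e^{\fm\tau(u_1,\dots,u_d)},
\]
where $\tau$ is the minimal length of a tree with vertices in $\cX_n$ that contains $u_1,\dots,u_d$. For a power series $F$ in several fields, $\|F\|_{\fm,\ka}$ is the sum of $\|K\|_\fm\ka^d$ over its symmetrized kernels, $d$ being the degree. We omit the weight $\ka$ when it is one. Different fields may also be given different weights. A \emph{field map} is a power series without constant term whose values are fields. Its norm is defined in the same way, with the output point counted among the arguments of each kernel. For several components we take the maximum.

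A polynomial $\tilde\cR$ in $\Phi$ and four more pairs $\Phi_\nu$ has \emph{type} $\vp=(p_u,p_0,p_{\rm sp})$ if its degrees in $\Phi$, in the pair with $\nu=0$, and in the pairs with $\nu\ge1$ are $p_u$, $p_0$, $p_{\rm sp}$. Dropping the tilde means substituting $\Phi_\nu=\partial_\nu\Phi$. Scalings and symmetries act on $\Phi_\nu$ as they act on $\partial_\nu\Phi$. Put
\begin{gather*}
|\vp\,|=p_u+p_0+p_{\rm sp},\qquad \dim\vp=\tfrac32p_u+\tfrac72p_0+\tfrac52p_{\rm sp},\\
\fD=\{(1,1,0),\,(0,1,1),\,(0,0,2),\,(6,0,0)\}.
\end{gather*}

A function at scale $n$ is \emph{invariant} if it is unchanged by translations in $\cX_0^{(n)}$, by the three spatial reflections and by $(\phi_*,\phi)\mapsto(e^{-i\theta}\phi_*,e^{i\theta}\phi)$, and is conjugated by the time reversal $(\phi_*,\phi)(u_0,\mathbf u)\mapsto(\bar\phi,\bar\phi_*)(-u_0,\mathbf u)$. In the terminology of \cite{PAR2}, it is $\mathfrak S$ invariant and particle number preserving. The operators above commute with these maps, except that for $Q$, $C^{(n)}$ and $D^{(n)}$ the translations must lie in $\cX_{-1}^{(n+1)}$.

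\subsection{Two quoted results}\label{secQuoted}

\begin{proposition}[{\cite[\S\S2, 4, 5]{POA}}]\label{propOp}
For sufficiently small $m>0$ there is a constant $\Gamma$, independent of large $L$ and of $n,\Ltp,\Lsp$, with the following property. The inverses above exist, the spectrum of $C^{(n)}$ lies in the open right half plane, and each of
\[
Q_n,\quad \fQ_n,\quad S_n,\quad \partial_\nu B_{(*)n},\quad
(B_{(*)n}^*B_{(*)n})^{-1},\quad L^{-9}\,\bS D^{(n)}\bS^{-1}
\]
has $\|\cdot\|_{2m}$ norm at most $\Gamma$.
\end{proposition}

In \cite{POA} the fourth operator appears as $B^{(\pm)}_{n,0,\nu}\partial_\nu$, a bounded operator times a unit lattice difference. As in \cite{PAR2}, we fix any $m$ for which these bounds hold.

\begin{proposition}[{\cite[Theorem 3.4, Corollary 3.5]{CPC}}]\label{propLog}
Let $\bE$ be the expectation for independent, identically distributed complex variables $z(w)$ with $|z(w)|\le r$, where $Z=(z_*,z)$ is evaluated at $z_*=\bar z$. Let $\Psi$ live on a unit lattice. Use a norm with any mass, any weight for $\Psi$, and the weight $4r$ for $Z$. If $f(\Psi,Z)$ has no constant term and $\|f\|\le\frac1{40}$, then
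\[
\bE e^{f}=\const e^{g(\Psi)},\qquad g(0)=0,\qquad
\big\|g-\bE\big(f-f|_{\Psi=0}\big)\big\|\le40^2\|f\|^2,
\]
with a nonzero constant.
\end{proposition}

The norm in \cite{CPC} uses counting measure for the points $w$. On a lattice of cell volume at most one it is no larger than ours, and the two agree on functions of $\Psi$.

\subsection{The main theorem}

The initial action is $\cA_0=-A_0(\Psi,\Psi,\cV_0-\mu_0\cN)+\cR_0+\cE_0$, with the following data.
\begin{itemize}
\item The kernel of $\cV_0$ is the spatial periodization of an invariant kernel $\mathbf V_0$. The coupling constant is $v=2\|\mathbf V_0\|_{2m}$.
\item $\mu_*+v^{4/3-16\eps}\le\mu_0\le v^{8/9+\eps}$, where
$\mu_*=2\sum_{x_1,x_2,x_3}\mathbf V_0(0,x_1,x_2,x_3)\,\mathbf D_0^{-1}(x_3,0)$.
\item $\tilde\cR_0=\sum_{\vp\in\fD}\tilde\cR_0^{(\vp)}$, with $\tilde\cR_0^{(\vp)}$ invariant and of type $\vp$. We need only that $\|\tilde\cR_0^{(\vp)}\|_m$ be at most $v^{5/6}$ for $|\vp\,|=2$ and at most $v^{2-13\eps/2}$ for $|\vp\,|=6$.
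\item $\cE_0(\Psi)$ is invariant and of degree at least eight, and $\|\cE_0\|_{m,\ka_0}\le v^\eps$.
\end{itemize}
Write $\mu_0-\mu_*=v^\alpha$, $\eta=\frac12+\frac1{3\alpha}$ and $\eta_{\rm fl}=(\frac23-4\eps)/\alpha$. The weights are those of \cite{PAR1}:
\begin{equation}\label{eqWeights}
\ka_n=L^{\eta n}v^{-1/3+\eps},\qquad
\fe_n=L^{\eta_{\rm fl}n}v^{1/3-2\eps},\qquad
r_n=\tfrac14(L^{n+1}/v)^{\eps/2}.
\end{equation}
The reference couplings are $\cV_n^{(u)}=\bS^n\cV_0$ and $\mu_n^*=L^{2n}\mu_0-\tad_n(\cV_n^{(u)},S_n)$, where
\[
\tad_n(\cV,S)=\frac2{|\cX_0^{(n)}|}\int_{\cX_n^4}V(u_1,u_2,u_3,u_4)\,S(u_4,u_1).
\]
Let $\bar n$ be the largest integer with $L^{2\bar n}v^\alpha\le v^{4\eps}$.

\begin{theorem}\label{thmMain}
Let $\eps>0$ be small, $L$ large depending on $\eps$, and $v$ small depending on both. For $1\le n\le\bar n+1$ there are a real number $\mu_n$, a constant $\mathcal Z_n\ne0$, an invariant quartic $\cV_n$, invariant polynomials $\tilde\cR_n^{(\vp)}$ of the types $\vp\in\fD$ with sum $\tilde\cR_n$, and an invariant analytic function $\cE_n(\Psi)$ of degree at least eight, such that
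\begin{gather*}
\big((\bS\bT_{n-1}^{(SF)})\circ\dots\circ(\bS\bT_0^{(SF)})\big)e^{\cA_0}=\mathcal Z_n^{-1}e^{\cA_n},\\
\cA_n(\Psi)=\big[-A_n(\Psi,\Phi,U_n)+\cR_n(\Phi)\big]_{\Phi=\Phi_n(\Psi,U_n)}+\cE_n(\Psi)
\end{gather*}
for $\|\Psi\|_\infty<\ka_n$. Uniformly in $\Ltp$ and $\Lsp$,
\begin{align}
|\mu_n-\mu_n^*|&\le\sum_{j=1}^nL^{2(n-j)}v^{4/3-7\eps},\label{eqMu}\\
\|\cV_n-\cV_n^{(u)}\|_{2m}&\le\sum_{j=1}^nL^{-(n-j)}\,\fe_{j-1}\ka_j^{-4},\label{eqV}\\
\|\tilde\cR_n^{(\vp)}\|_m&\le L^{(5-\dim\vp)n}\|\tilde\cR_0^{(\vp)}\|_m
+\sum_{j=1}^nL^{(5-\dim\vp)(n-j)}\,\fe_{j-1}\ka_j^{-|\vp\,|},\label{eqR}\\
\|\cE_n\|_{2m,\ka_n}&\le v^\eps .\label{eqE}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.17]{PAR1} in the precise inductive form established in \cite[\S6]{PAR2}.
\begin{itemize}
\item The last scale $n_p$ there obeys $L^{2n_p}v^\alpha\le2v^{5\eps}$, so $n_p\le\bar n$.
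\item In place of $v^{4/3-7\eps}$, the bound there has a quantity larger than $v^{4/3-13\eps}$.
\item The bounds there on $\cV_n$ and $\tilde\cR_n$ arise from \eqref{eqV} and \eqref{eqR} by inserting factors at least one and replacing some factors $\ka_j$ by smaller gradient weights.
\item The remainder there may depend on derivative fields, but must contain no scaling/weight relevant monomial. Such monomials have degree at most six, so our $\cE_n$ qualifies.
\item The remainder there is measured with mass $m$. So \eqref{eqE} suffices even if trees must have their vertices in the unit lattice, since that requirement at most doubles $\tau$.
\end{itemize}
\end{remark}

From now on, $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $L,\eps,m,\mathbf h_0$ and the profile, but on nothing else. A quantity of norm $\lesssim b$ is written $O(b)$. Such constants are beaten by any fixed positive power of $v$. We use the rules of Lemma~\ref{lemNorm} for substitution and scaling throughout.

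\begin{remark}
Lemma~\ref{lemMu} gives $|\mu_*|\lesssim v$. Hence $\frac89+\frac\eps2\le\alpha\le\frac43-16\eps$, and
\begin{equation}\label{eqEta}
\tfrac34+\eps\le\eta\le\tfrac78-\tfrac\eps8,\qquad
\eta-\tfrac14\le\eta_{\rm fl}\le2\eta-1\le\eta .
\end{equation}
Therefore $\fe_{j-1}\ka_j^{-d}\le v^{(d+1)/3-(d+2)\eps}L^{-(1+(d-2)\eta)j}$. Summing the geometric series in \eqref{eqMu}--\eqref{eqR} and using Lemma~\ref{lemMu} again, we get
\begin{equation}\label{eqSummed}
\begin{gathered}
|\mu_n-L^{2n}(\mu_0-\mu_*)|\le L^{2n}v^{4/3-7\eps}+O(v),\qquad
\|\cV_n-\cV_n^{(u)}\|_{2m}\le L^{-n}v^{5/3-6\eps},\\
\|\tilde\cR_n^{(\vp)}\|_m\le2v^{5/6}\quad(|\vp\,|=2),\qquad
\|\tilde\cR_n^{(6,0,0)}\|_m\le2L^{-4n}v^{2-13\eps/2}.
\end{gathered}
\end{equation}
\end{remark}

\section{One Block Spin Transformation --- Background and Critical Fields}\label{secFields}

Let $0\le n\le\bar n$, and suppose that Theorem~\ref{thmMain} holds at scale $n$. We use \eqref{eqE} only with mass $m$, so for $n=0$ this is the hypothesis on the initial data. Abbreviate
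\[
\fe=\fe_n,\qquad \ka=\ka_{n+1},\qquad k=4r_n,\qquad \sigma=k/\ka .
\]
The next lemma collects the arithmetic.

\begin{lemma}\label{lemSizes}
\begin{enumerate}
\item $\sigma\le\fe\le v^{2\eps/3}$, \ $(n+1)\fe\le1$, \ and $\fe^2/\ka^2\le v^{4/3-6\eps}$.
\item $|\mu_n|+\|\cV_n\|_{2m}\ka^2\lesssim v^{2\eps}\fe$. Consequently $\|U_n\|_{2m,\ka}\lesssim\fe\sigma^{-2}\le\fe\ka^2$.
\item $\|\tilde\cR_n\|_{m,\ka}+\|\cE_n\|_{m,\ka_n}\lesssim\fe\sigma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=L^{2n/\alpha}v$. Since $n\le\bar n$, we have $s^\alpha\le v^{4\eps}$, $s\le v^{3\eps}$ and $L^n\le v^{-2/3}$.

(a) Use $\sigma\le v^{1/3-3\eps/2}$, $\fe=s^{1/3-2\eps}$, $n\le|\log v|$ and $\eta_{\rm fl}\le\eta$.

(b) By \eqref{eqSummed}, $\|\cV_n\|_{2m}\ka^2\lesssim L^{-n}v\ka_n^2=v^{2\eps}s^{1/3}$ and $|\mu_n|\lesssim s^\alpha+v$. Also
$s^\alpha=s^{1/3}(s^\alpha)^{1-1/(3\alpha)}\le s^{1/3}v^{5\eps/2}$. For the consequence, note that $1\le k^2\lesssim v^{-5\eps/3}$.

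(c) By \eqref{eqEta},
\[
\ka k/\fe\lesssim L^{(1/4+\eps/2)n}v^{-2/3+5\eps/2},\qquad \ka^4\lesssim L^{7n/2}v^{-4/3+4\eps}.
\]
So $\ka k/\fe\lesssim v^{-5/6}$ and $\ka^5k/\fe\lesssim L^{4n}v^{-2+13\eps/2}$. Now \eqref{eqSummed} gives the bound on $\tilde\cR_n$. For $\cE_n$, use $\fe/\sigma\ge1$.
\end{proof}

We scale first and integrate afterwards. Thus $\Psi$ will be the new field on $\cX_0^{(n+1)}$, and $Y$ the scaled old field on $\cX_1^{(n)}$. Since $\bS^{-1}$ multiplies all pairings by $L^2$, the scaled operators are
\begin{gather*}
(\hat Q,\hat Q_n,\hat B)=\bS(Q,Q_n,B_n)\bS^{-1},\qquad
(\hat S,\hat C)=L^{-2}\,\bS(S_n,C^{(n)})\bS^{-1},\\
(\hat\Delta,\hat\fQ)=L^2\,\bS(\Delta^{(n)},\fQ_n)\bS^{-1}.
\end{gather*}
Here $\hat Q_n$ and $\hat\fQ$ occur only for $n\ge1$. By Proposition~\ref{propOp}, $\hat B$, $\hat S$ and $\hat C$ have $\|\cdot\|_{2m}$ norm $O(1)$. Put
\[
H=\hat C\hat Q^*,\qquad \Sigma=\hat B\hat C\hat B^t,\qquad
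\Lambda(\Psi,Y)=\tfrac12(\Psi-\hat QY)\cdot(\Psi-\hat QY)+\tfrac12Y\cdot\hat\Delta Y .
\]

\begin{lemma}[The Free Step]\label{lemFree}
\begin{enumerate}
\item $B_{n+1}=\hat BH$, \ $S_{n+1}=\hat S+\Sigma$, \ and
\[
\Lambda(\Psi,Y)=\tfrac12\Psi\cdot\Delta^{(n+1)}\Psi+\tfrac12(Y-H\Psi)\cdot\hat C^{-1}(Y-H\Psi).
\]
\item $\|H\|_{2m}\le\Gamma_1$, with $\Gamma_1\ge1$ independent of $L$, $n$ and the volume.
\item $\sup|\Sigma(u,u')|\lesssim1$, and $\|\partial_\nu S_j\|_{2m}\lesssim j$ for $j\le n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ we have $\hat C=S_1$ and $H=B_1$, which gives (a) and (b). In proving these parts we may therefore assume $n\ge1$.

(a) We compute in two ways the critical value in $(Y,\Phi)$ of
\[
\tfrac12(\Psi-\hat QY)\cdot(\Psi-\hat QY)+\tfrac12(Y-\hat Q_n\Phi)\cdot\hat\fQ(Y-\hat Q_n\Phi)
+\tfrac12\Phi\cdot D_{n+1}\Phi+X\cdot\Phi .
\]
By definition, $Q_{n+1}=\hat Q\hat Q_n$ and $\fQ_{n+1}^{-1}=1+\hat Q\hat\fQ^{-1}\hat Q^*$. So eliminating $Y$ leaves $A_{n+1}(\Psi,\Phi,0)+X\cdot\Phi$, whose critical value is
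\[
\tfrac12\Psi\cdot\Delta^{(n+1)}\Psi+X\cdot B_{n+1}\Psi-\tfrac12X\cdot S_{n+1}X .
\]
Eliminating $\Phi$ instead leaves $\Lambda(\Psi,Y)+X\cdot\hat BY-\frac12X\cdot\hat SX$, whose critical value is
\[
\tfrac12\Psi\cdot(1-\hat QH)\Psi+X\cdot\hat BH\Psi-\tfrac12X\cdot(\hat S+\Sigma)X .
\]
Compare coefficients, and complete the square in $\Lambda$.

(b) For $X=0$ the critical point is $(H\Psi,B_{n+1}\Psi)$. The equation for $Y$ reads $\hat\fQ(Y-\hat Q_n\Phi)=\hat Q^*(\Psi-\hat QY)$. Hence
\[
H=\hat Q_nB_{n+1}+\hat\fQ^{-1}\hat Q^*\Delta^{(n+1)} .
\]
Here $\hat Q$ is $Q_1$ on a smaller torus, and $\fQ_n^{-1}=1+\sum_jL^{-2j}Q_jQ_j^*$. So every factor is bounded in terms of $\Gamma$ alone.

(c) The first claim follows from $|\hat C(y,y')|\le L^5\|\hat C\|_0$. Commuting $\partial_\nu$ past $\bS$ produces a factor of at most $L^2$. So (a) gives
\[
\|\partial_\nu S_{n+1}\|_{2m}\le\|\partial_\nu S_n\|_{2m}+\|(\partial_\nu\hat B)\hat C\hat B^t\|_{2m}
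\le\|\partial_\nu S_n\|_{2m}+O(1).
\]
The same inequality holds at all earlier scales, and $S_0=0$.
\end{proof}

\begin{lemma}[The Background Field]\label{lemBg}
Let $j\in\{n,n+1\}$, and use the norm with mass $2m$ and weight $\ka_j$. Let $U=\cV-\mu\cN$ on $\cX_j$, with complex coefficients, obey $\|U\|\lesssim\fe\ka^2$.
\begin{enumerate}
\item The background field $\Phi=\Phi_j(\Psi,U)$ exists, is unique, and is analytic in $U$. It obeys
\begin{equation}\label{eqBg}
\Phi=B_j\Psi-S_jX,\qquad X=U'(\Phi),
\end{equation}
with $\|X\|\lesssim\fe\ka$ and $\|\Phi\|,\|\partial_\nu\Phi\|\lesssim\ka$.
\item $A_j(\Psi,\Phi,U)=\frac12\Psi\cdot\Delta^{(j)}\Psi+W_j(\Psi,U)$, where
\begin{equation}\label{eqW}
W_j=U(\Phi)+\tfrac12X\cdot S_jX,\qquad dW_j=(dU)(\Phi)+X\cdot B_j\,d\Psi .
\end{equation}
Here $dU$ is a variation of the coefficients of $U$. Moreover $\|W_j-U\circ B_j\|\lesssim\fe\|U\|$.
\end{enumerate}
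\end{lemma}

\begin{proof}
For $j\ge1$, completing the square gives
\[
A_j=\tfrac12\Psi\cdot\Delta^{(j)}\Psi+\tfrac12(\Phi-B_j\Psi)\cdot S_j^{-1}(\Phi-B_j\Psi)+U(\Phi).
\]
This yields \eqref{eqBg} and the formula for $W_j$. Both are trivial for $j=0$.

(a) On the ball of field maps $\|\Phi-B_j\Psi\|\le\ka$ we have $\|U'(\Phi)\|\lesssim\|U\|/\ka\lesssim\fe\ka$, and $U'$ has Lipschitz constant $O(\fe)$. So $\Phi\mapsto B_j\Psi-S_jU'(\Phi)$ is a contraction of this ball. Its fixed point is a uniform limit of iterates, hence analytic in $U$. As $1+S_jU''(0)$ is invertible, the implicit function theorem gives uniqueness. Finally, by Lemmas~\ref{lemFree}.c and~\ref{lemSizes}.a,
\[
\|\partial_\nu\Phi\|=\|\partial_\nu B_j\Psi-\partial_\nu S_jX\|\lesssim(1+j\fe)\ka\lesssim\ka .
\]

(b) We have $dW_j=(dU)(\Phi)+X\cdot(d\Phi+S_j\,dX)$, and $\Phi+S_jX=B_j\Psi$. Since $\|X\|\lesssim\|U\|/\ka$, both $U(\Phi)-U(B_j\Psi)$ and $X\cdot S_jX$ are $O(\|U\|^2/\ka^2)$.
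\end{proof}

For the rest of the step, $\|\cdot\|$ has mass $2m$ and weight $\ka$, except that the fluctuation field $Z$ has weight $k$. Put $U=\bS U_n$, $\cR=\bS\cR_n$, $\cE=\bS\cE_n$ and
\[
\hat\Phi(Y)=\bS\Phi_n(\bS^{-1}Y,U_n),\qquad
W(Y)=W_n(\bS^{-1}Y,U_n),\qquad G=\cR\circ\hat\Phi+\cE .
\]
The scaled exponent in $\bT_n^{(SF)}e^{\cA_n}$ is $-\Lambda(\Psi,Y)-W(Y)+G(Y)$. The maps $\hat\Phi$ and $W$ obey \eqref{eqBg} and \eqref{eqW} with $Y,\hat B,\hat S$ in place of $\Psi,B_j,S_j$. With $\lambda=L^{3/2}\ka_n=L^{3/2-\eta}\ka$, Lemmas~\ref{lemSizes} and~\ref{lemBg} give
\begin{equation}\label{eqInput}
\|W\|_{2m,\lambda}\lesssim\fe\sigma^{-2},\qquad
\|W-U\circ\hat B\|_{2m,\lambda}\lesssim\fe^2\sigma^{-2},\qquad
\|G\|_{2m,\lambda}\lesssim\fe\sigma^{-1}\le\fe^2\sigma^{-2}.
\end{equation}

\begin{lemma}[The Critical Field]\label{lemCrit}
Let $\Phi=\Phi_{n+1}(\Psi,U)$, $X=U'(\Phi)$ and $Y_c=H\Psi-\hat C\hat B^tX$.
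\begin{enumerate}
\item $\|Y_c\|\le\lambda/2$ and $\|\cE\circ Y_c\|\le\frac12v^\eps$.
\item $\hat\Phi(Y_c)=\Phi$, and for every pair $\xi$,
\begin{equation}\label{eqCrit}
\Lambda(\Psi,Y_c+\xi)+W(Y_c)+W'(Y_c)\cdot\xi=A_{n+1}(\Psi,\Phi,U)+\tfrac12\xi\cdot\hat C^{-1}\xi .
\end{equation}
In particular, $Y_c$ is the scaled critical field $\bS\Psi_n(\bS^{-1}\Psi,U_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For large $L$ and small $v$, $\|Y_c\|\le(\Gamma_1+O(\fe))\ka\le2\Gamma_1\ka\le\lambda/2$. Since $\cE$ has degree at least eight,
\[
\|\cE\circ Y_c\|\le(2\Gamma_1\ka/\lambda)^8\|\cE\|_{2m,\lambda}
\le(2\Gamma_1)^8L^{8\eta-7}v^\eps\le(2\Gamma_1)^8L^{-\eps}v^\eps\le\tfrac12v^\eps .
\]

(b) By Lemma~\ref{lemFree}.a, $\hat BY_c-\hat SX=B_{n+1}\Psi-S_{n+1}X=\Phi$. So $\Phi$ solves the equation for $\hat\Phi(Y_c)$. The two agree near $\Psi=0$ by uniqueness, and everywhere by analyticity. Hence $W(Y_c)=U(\Phi)+\frac12X\cdot\hat SX$ and $W'(Y_c)\cdot\xi=X\cdot\hat B\xi$. Lemma~\ref{lemFree}.a also gives
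\[
\Lambda(\Psi,Y_c+\xi)=\tfrac12\Psi\cdot\Delta^{(n+1)}\Psi+\tfrac12X\cdot\Sigma X-X\cdot\hat B\xi+\tfrac12\xi\cdot\hat C^{-1}\xi .
\]
The sum of these three expressions is \eqref{eqCrit}. Its right side has no term linear in $\xi$, so $Y_c$ is critical for $\Lambda+W$. The branch is unique because $\hat CW''(0)=O(\fe)$.
\end{proof}

\section{One Block Spin Transformation --- The Fluctuation Integral to First Order}\label{secFluct}

For any couplings $U,\cR$ at scale $n+1$, write
\[
\cA(U,\cR)=\big[-A_{n+1}(\Psi,\Phi,U)+\cR(\Phi)\big]_{\Phi=\Phi_{n+1}(\Psi,U)} .
\]
Abbreviate $B=B_{n+1}$. Let $V$ be the kernel of $\bS\cV_n$, let $\Sigma(u,u')$ be the kernel of the unstarred component of $\Sigma$, and set
\[
\cM(\Phi)=2\int V(u_1,u_2,u_3,u_4)\,\Sigma(u_4,u_1)\,\phi(u_2)\phi_*(u_3).
\]
By Lemmas~\ref{lemFree}.c and~\ref{lemSizes}.b, $\|\cM\|\lesssim v^{2\eps}\fe$.

\begin{proposition}\label{propFluct}
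There is an invariant analytic function $\cF(\Psi)$ with $\cF(0)=0$ such that, for $\|\Psi\|_\infty<\ka$,
\[
\bS\bT_n^{(SF)}e^{\cA_n}=\const\exp\big\{\cA(U,\cR)+\cE\circ Y_c+\cF\big\},
\qquad \cF=-\cM\circ B+O(\fe^2).
\]
The constant is nonzero.
\end{proposition}

\begin{proof}
In Definition~\ref{defT}.c put $z=\zeta\circ\bL$. The scaled argument of the integrand is $Y_c+\xi$, where $\xi=L^{3/2}\bS D^{(n)}\bS^{-1}Z$. At $z_*=\bar z$ we have $\frac12\xi\cdot\hat C^{-1}\xi=\sum_w|z(w)|^2$. Let $\bE$ be the normalized integral against $\prod_we^{-|z(w)|^2}$ over $\|z\|_\infty\le r_n$. By Lemma~\ref{lemCrit}.b,
\[
\bS\bT_n^{(SF)}e^{\cA_n}=\const e^{\cA(U,\cR)+\cE\circ Y_c}\;\bE e^f,\qquad
f=[G(Y_c+\xi)]_{1}-[W(Y_c+\xi)]_{2},
\]
where $[\,\cdot\,]_j$ denotes the part of degree at least $j$ in $Z$.

Temporarily give $Z$ the weight $c\ka$, with $c=c(L)>0$ so small that $\|\xi\|\le\lambda/2$. Then $\|Y_c+\xi\|\le\lambda$. Since $k\le c\ka$, the integral only involves fields in the domain of $\cA_n$. Lowering the weight of $Z$ to $k$ gains a factor $\sigma/c$ for each power of $Z$. So, for every function $F(Y)$,
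\begin{equation}\label{eqGain}
\big\|[F(Y_c+\xi)]_j\big\|\lesssim\sigma^j\|F\|_{2m,\lambda},\qquad j=1,2 .
\end{equation}
By \eqref{eqInput}, $\|f\|\lesssim\fe$. Proposition~\ref{propLog} gives $\bE e^f=\const e^{\cF}$, with $\cF=\bE f+O(\fe^2)$ up to an additive constant. The function $\cF$ is invariant because $f$ and the measure are.

It remains to compute $\bE f$, again up to additive constants. The operation $\bE$ does not increase the norm of the nonconstant part, and it annihilates terms of odd degree in $Z$. By \eqref{eqGain} and \eqref{eqInput},
\[
\bE f=\bE[(G-W)(Y_c+\xi)]_2=-\bE[U(\hat BY_c+\hat B\xi)]_2+O(\fe^2).
\]
In the last expectation, the only nonconstant contribution comes from the four terms of $\bS\cV_n$ with one starred and one unstarred factor $\hat B\xi$. The covariance of those factors is $\gamma\Sigma(u_4,u_1)$, where
\[
\gamma=\bE|z(w)|^2=1-\frac{r_n^2}{e^{r_n^2}-1}=1+O(\fe).
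\]
So $\bE f=-\gamma\cM(\hat BY_c)+O(\fe^2)$. Finally, $\hat BY_c=B\Psi-\Sigma X=B\Psi+O(\fe\ka)$ and $\|\cM\|\lesssim\fe$.
\end{proof}

\section{One Block Spin Transformation --- Renormalization by a Single Fixed Point}\label{secRen}

We now absorb the part of $\cF$ of degree at most six into $U$ and $\cR$. Let $\mathfrak P$ be the complex Banach space, with norm $\|\cdot\|$, of polynomials $P=P_2+P_4+P_6$ in $\Psi$, where $P_{2d}$ has degree $d$ in each of $\psi_*$ and $\psi$. Let $\mathbf 1$ be the pair of constant fields $(1,1)$. Put
\[
\ell(P)=P_2(\mathbf 1)/|\cX_0^{(n+1)}|,\qquad\text{so that}\qquad|\ell(P)|\le\|P\|/\ka^2 .
\]
The operators $J_{(*)}=(B_{(*)}^*B_{(*)})^{-1}B_{(*)}^*$ form a left inverse $J$ of $B$, with $\|J\|_{2m}\lesssim1$. Define
\[
\delta U_P=-\ell(P)\,\cN-P_4\circ J,\qquad
\delta\cR_P=\big(P_2-\ell(P)\,\cN\circ B+P_6\big)\circ J .
\]
These are linear in $P$, and
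\begin{equation}\label{eqLift}
(\delta\cR_P-\delta U_P)\circ B=P,\qquad \|\delta U_P\|+\|\delta\cR_P\|\lesssim\|P\| .
\end{equation}
For now $\delta\cR_P$ is measured as a polynomial in $\Phi$ alone. It will be written in terms of derivatives only after $P$ has been found.

\begin{proposition}\label{propRen}
There are an invariant $P\in\mathfrak P$ and an invariant function $\cE^+$ of degree at least eight such that
\[
\cA(U,\cR)+\cF=\cA(U+\delta U_P,\cR+\delta\cR_P)+\cE^+,
\]
with $P=-\cM\circ B+O(\fe^2)$ and $\cE^+=O(\fe^2)$.
\end{proposition}

\begin{proof}
For $\|P\|\le1$ set
\[
\rho(P)=\cA(U+\delta U_P,\cR+\delta\cR_P)-\cA(U,\cR)-P .
\]
We claim that $\|\rho(P)\|\lesssim\fe\|P\|$. Let $P\ne0$. Lemma~\ref{lemBg} applies to $\Phi^{[t]}=\Phi_{n+1}(\Psi,U+t\,\delta U_P)$ for all complex $t$ with $|t|\le\fe\ka^2/\|P\|$. This radius is at least $k\ka\ge2$. By \eqref{eqW} and \eqref{eqLift},
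\begin{align*}
\rho(P)={}&-\int_0^1\big[\delta U_P(\Phi^{[t]})-\delta U_P(B\Psi)\big]\,dt
+\big[\delta\cR_P(\Phi^{[1]})-\delta\cR_P(B\Psi)\big]\\
&+\big[\cR(\Phi^{[1]})-\cR(\Phi^{[0]})\big].
\end{align*}
The first two brackets are $O(\fe\|P\|)$, because $\Phi^{[t]}=B\Psi+O(\fe\ka)$. By Lemmas~\ref{lemSizes}.c and~\ref{lemBg}.a, $\cR(\Phi^{[t]})=O(\fe/\sigma)$ on the whole disc. So Cauchy's estimate bounds the third bracket by a constant times
\[
\frac{\fe}{\sigma}\,\frac{\|P\|}{\fe\ka^2}=\frac{\|P\|}{k\ka}\le\sigma\|P\|\le\fe\|P\| .
\]
This proves the claim. As $\rho$ is analytic, Cauchy's estimate also shows that it has Lipschitz constant $O(\fe)$ on the ball $\|P\|\le\frac12$.

Let $\pi$ be the projection onto degrees at most six. Since $\|\cF\|\lesssim\fe$, the map $P\mapsto\pi(\cF-\rho(P))$ is a contraction of that ball. Its fixed point obeys $\|P\|\lesssim\fe$, so $\rho(P)=O(\fe^2)$. Time reversal shows that $\ell$ is real on invariant polynomials. Hence all iterates of $0$ are invariant, and so is $P$.

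Set $\cE^+=(1-\pi)(\cF-\rho(P))$. Then $\cF=P+\rho(P)+\cE^+$, which is the asserted identity. By Proposition~\ref{propFluct}, $P+\cE^+=-\cM\circ B+O(\fe^2)$. Separating the degrees gives both estimates.
\end{proof}

\subsection*{Completion of the Proof of Theorem~\ref{thmMain}}

With the $P$ of Proposition~\ref{propRen}, define
\begin{align*}
\mu_{n+1}&=L^2\mu_n+\ell(P),&\cV_{n+1}&=\bS\cV_n-P_4\circ J,\\
\cR_{n+1}&=\bS\cR_n+\delta\cR_P,&\cE_{n+1}&=\cE\circ Y_c+\cE^+ .
\end{align*}
Then $\mu_{n+1}$ is real, the three functions are invariant, and $U_{n+1}=U+\delta U_P$. Propositions~\ref{propFluct} and~\ref{propRen} give the representation at scale $n+1$. It remains to check the four bounds. Note that $\|P\|\lesssim v^{2\eps}\fe+\fe^2\lesssim v^{2\eps/3}\fe$.

\medskip\noindent\emph{The remainder.}
The function $\cE_{n+1}$ has degree at least eight. By Lemmas~\ref{lemCrit}.a and~\ref{lemSizes}.a, its norm is at most $\frac12v^\eps+O(v^{4\eps/3})\le v^\eps$.

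\medskip\noindent\emph{The interaction.}
We have $\|P_4\circ J\|_{2m}\lesssim\|P\|\ka^{-4}$, so $\|P_4\circ J\|_{2m}\le\fe\ka^{-4}$. Scaling multiplies the norm of a quartic by at most $L^{-1}$. This gives \eqref{eqV}.

\medskip\noindent\emph{The polynomial $\cR_{n+1}$.}
Since $D_{n+1}\mathbf 1=0$ and $Q_{n+1}\mathbf 1=\mathbf 1$, we have $S_{n+1}^{-1}\mathbf 1=Q_{n+1}^*\fQ_{n+1}\mathbf 1$, that is, $B\mathbf 1=\mathbf 1$. So $P_2-\ell(P)\,\cN\circ B$ vanishes at $\mathbf 1$, and Lemma~\ref{lemLoc} applies to it. Thus $\delta\cR_P$ is represented by invariant polynomials of the types $(1,1,0)$, $(0,0,2)$ and $(6,0,0)$. The one of type $\vp$ has $\|\cdot\|_m$ norm $O(\|P\|\ka^{-|\vp\,|})$, which is at most $\fe\ka^{-|\vp\,|}$. Adding it to $\bS\tilde\cR_n^{(\vp)}$ defines $\tilde\cR_{n+1}^{(\vp)}$, and Lemma~\ref{lemNorm}.c gives \eqref{eqR}.

\medskip\noindent\emph{The chemical potential.}
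Because $B\mathbf 1=\mathbf 1$, we have $\ell(\cM\circ B)=\tad_{n+1}(\bS\cV_n,\Sigma)$. By \eqref{eqSummed} and Lemma~\ref{lemFree}.c, replacing $\bS\cV_n$ by $\cV_{n+1}^{(u)}$ changes this by $O(v^{5/3-6\eps})$. By $\Sigma=S_{n+1}-\hat S$ and \eqref{eqTad},
\[
\tad_{n+1}(\cV_{n+1}^{(u)},\Sigma)=L^2\mu_n^*-\mu_{n+1}^* .
\]
Also $\ell(P)=-\ell(\cM\circ B)+O(\fe^2/\ka^2)$. By Lemma~\ref{lemSizes}.a,
\[
\mu_{n+1}-\mu_{n+1}^*=L^2(\mu_n-\mu_n^*)+O(v^{4/3-6\eps}).
\]
This gives \eqref{eqMu} and closes the induction. \qed

\appendix
\section{The Behaviour of $\mu_n^*$}\label{appMu}

The next lemma sharpens \cite[Lemma A.1]{PAR2} by a factor $L^{-n}$. It compares $S_n$ with a truncated sum of heat kernels, and is independent of the induction.

\begin{lemma}\label{lemMu}
We have $|\mu_*|\lesssim v$ and $|\mu_n^*-L^{2n}(\mu_0-\mu_*)|\lesssim vL^{-n}$.
\end{lemma}

\begin{proof}
The symbol of $\mathbf h_0$ is analytic in a strip and real for real $\mathbf k$. So for small real $\mathbf y$, its real part at $\mathbf k+i\mathbf y$ is at least $c|\mathbf k|^2-C|\mathbf y|^2$. Shifting the Fourier integral by $|\mathbf y|=\delta/\sqrt j$, with a small fixed $\delta>0$, gives
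\[
|e^{-j\mathbf h_0}(\mathbf x,0)|\lesssim j^{-3/2}e^{-\delta|\mathbf x|/\sqrt j},\qquad j\ge1 .
\]
Now $\sum_{0\ne\mathbf a\in\bZ^3}e^{-b|\mathbf a|}\lesssim b^{-3}$ for all $b>0$. So, for $j\ge0$ and $|\mathbf x|_\infty\le\Lsp/2$,
\begin{equation}\label{eqHeat}
\|e^{-jh_0}\|_0\lesssim1,\qquad
|e^{-jh_0}(\mathbf x,0)-e^{-j\mathbf h_0}(\mathbf x,0)|\lesssim\Lsp^{-3}.
\end{equation}
As kernels, $\mathbf D_0^{-1}=\sum_{j\ge0}e^{-j\mathbf h_0}T_0^j$, by dominated convergence in Fourier space. This kernel is bounded, so $|\mu_*|\lesssim v$. That also settles the case $n=0$.

Let $n\ge1$ and $N=L^{2n}$, so that $N\le\Ltp$ and $N\le\Lsp^2$. Write $|\cdot|_\infty$ for the supremum of a kernel. By \eqref{eqTad}, $\mu_n^*=N(\mu_0-\tad_0(\cV_0,S))$, where
\[
S=N\,\bS^{-n}S_n\bS^n=(D_0+M)^{-1},\qquad M=N^{-1}\bS^{-n}Q_n^*\fQ_nQ_n\bS^n .
\]
Proposition~\ref{propOp} gives $\|S\|_0\le\Gamma N$ and $|M|_\infty\le\Gamma^3N^{-7/2}$. With $\omega=e^{-h_0}T_0=1-D_0$, put
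\[
K=\frac1N\sum_{i=N}^{2N-1}\sum_{j=0}^{i-1}\omega^j,\qquad
\Pi=\frac1N\sum_{i=N}^{2N-1}\omega^i .
\]
Then $D_0K=1-\Pi$, and therefore $S-K=S(\Pi-MK)$. For given $x,y$, the kernel $\omega^j(x,y)$ vanishes unless $j$ lies in one residue class modulo $\Ltp$. So $|\Pi|_\infty\lesssim N^{-5/2}$. Also $\|K\|_0\lesssim N$. Hence $|S-K|_\infty\lesssim N^{-3/2}$.

Next compare $K(x,y)$ with $\mathbf D_0^{-1}(x,y)$, for $|\mathbf x-\mathbf y|_\infty\le\Lsp/2$. At most two indices $j<2N$ contribute to $K$, and for each of them \eqref{eqHeat} bounds the periodization error by $O(N^{-3/2})$. The coefficients of the two series agree for $j<N$. The remaining terms contribute at most a constant times $\sum_{i\ge0}(N+i\Ltp)^{-3/2}\lesssim N^{-3/2}$. Thus
\[
|S(x,y)-\mathbf D_0^{-1}(x,y)|\lesssim N^{-3/2}e^{2m|x-y|}.
\]
This holds also for $|\mathbf x-\mathbf y|_\infty>\Lsp/2$, because both kernels are bounded. Summing against $|\mathbf V_0|$ gives $|\tad_0(\cV_0,S)-\mu_*|\lesssim vN^{-3/2}$.
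\end{proof}

\section{Localization of Quadratic Forms}\label{appLoc}

\begin{lemma}\label{lemLoc}
Let $F(\Psi)=\langle\psi_*,K\psi\rangle$ be invariant on $\cX_0^{(n+1)}$, with $F(\mathbf 1)=0$. Then $F(J\Phi)=\tilde F(\Phi,\{\partial_\nu\Phi\})$, where $\tilde F$ is a sum of invariant polynomials of the types $(1,1,0)$ and $(0,0,2)$, and $\|\tilde F\|_m\lesssim\|F\|_{2m}$.
\end{lemma}

\begin{proof}
Let $x$ run over the centred fundamental domain, and put $c_\nu=\frac12(T_\nu^{x_\nu}+T_\nu^{-x_\nu})$. Since $K(0,x)$ has sum zero and is even in each spatial coordinate,
\begin{align*}
K&=\sum_xK(0,x)\,\big(T_0^{x_0}c_1c_2c_3-1\big)\\
&=\sum_xK(0,x)\,\big[(T_0^{x_0}-1)c_1c_2c_3+(c_1-1)c_2c_3+(c_2-1)c_3+(c_3-1)\big].
\end{align*}
Write $T_\nu^{x_\nu}-1=s_\nu\partial_\nu$, where $\pm s_\nu$ is a sum of $|x_\nu|$ powers of $T_\nu$ with exponents between $0$ and $x_\nu$. Then $c_\nu-1=-\frac12\partial_\nu^*s_\nu^*s_\nu\partial_\nu$. So $K=K_0\partial_0+\sum_{\nu=1}^3\partial_\nu^*K_\nu\partial_\nu$. Every translation in the term of $K_\nu$ indexed by $x$ has length at most $|x|$. Hence
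\[
\|K_\nu\|_m\le\sum_x|K(0,x)|\,|x|^2e^{m|x|}\lesssim\|F\|_{2m},\qquad0\le\nu\le3 .
\]
As $J$ commutes with unit translations, $\partial_\nu J=J(T_\nu-1)=JI_\nu\partial_\nu$. Here $I_\nu$ averages a field over the fine lattice points of the segment $[u,u+e_\nu)$, so $\|I_\nu\|_m\le e^m$. The polynomial
\[
\langle J_*\phi_*,K_0JI_0\phi_0\rangle+\sum_{\nu=1}^3\langle J_*I_\nu\phi_{*\nu},K_\nu JI_\nu\phi_\nu\rangle
\]
therefore represents $F\circ J$, has the required types and bound, and is translation and phase invariant. Average it over the group of order 16 generated by the spatial reflections and time reversal. This preserves the types and the function represented. Apart from an isometry, each group element moves each argument by at most one lattice step. So the norm grows by at most $e^{2m}$.
\end{proof}

\section{Substitution and Scaling}\label{appNorm}

\begin{lemma}\label{lemNorm}
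Let $F$ be a function or a field map, and let $A_1,A_2$ be field maps with $\|A_i\|_{\fm,\ka}\le\lambda$.
\begin{enumerate}
\item $\|F\circ A_1\|_{\fm,\ka}\le\|F\|_{\fm,\lambda}$.
\item If $F$ is a polynomial of degree at most $d$, then
\[
\|F\circ A_1-F\circ A_2\|_{\fm,\ka}\le\tfrac d\lambda\|F\|_{\fm,\lambda}\|A_1-A_2\|_{\fm,\ka}.
\]
If $F$ is also scalar and has no linear term, then $\|F'\|_{\fm,\lambda}\le\frac d\lambda\|F\|_{\fm,\lambda}$.
\item A polynomial of type $\vp$ obeys $\|\bS\tilde\cR\|_{2m}\le L^{5-\dim\vp}\|\tilde\cR\|_m$. Functions of undifferentiated fields obey $\|\bS F\|_{2m,L^{3/2}\ka}\le L^5\|F\|_{m,\ka}$. Operators obey $\|\bS A\bS^{-1}\|_{2m}\le\|A\|_m$. Finally,
\begin{equation}\label{eqTad}
\tad_{n+1}\big(\bS\cV,L^{-2}\bS S\bS^{-1}\big)=L^2\tad_n(\cV,S).
\end{equation}
\end{enumerate}
Parts (a) and (b) also hold when the arguments of the $A_i$ carry several different weights.
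\end{lemma}

\begin{proof}
(a) Contract two kernels along one variable. The union of two trees sharing that point is connected, so tree lengths are subadditive. Whichever remaining argument is held fixed, integrate first the kernel that does not contain it, holding the shared point fixed. This bounds the norm of the contraction by the product of the norms. Symmetrization does not increase norms. Apply this to each factor in each monomial of $F$, and sum.

(b) Replace $A_1$ by $A_2$ one factor at a time. The kernels of $F'$ are those of $F$ multiplied by at most $d$, with one argument serving as the output point.

(c) Scaling turns a kernel $K$ of type $\vp$ into $L^{5|\vp\,|-\dim\vp}K\circ\bL$, and an operator kernel into $L^5K\circ\bL$. Each integration contributes $L^{-5}$, and $\bL^{-1}$ shrinks lengths by a factor of at least $L\ge2$. In \eqref{eqTad} the two kernels contribute $L^{14}$ and $L^3$, the integrations $L^{-20}$, and the prefactor $L^5$.
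\end{proof}

\section{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}\hline
Symbol & Introduced in & Meaning\\ \hline
$v,\ \ka_n,\ \fe_n$ & \S1.4 & $\mathfrak v_0$, $\ka(n)$, $\fe_{\rm fl}(n)$ in \cite{PAR2}\\ \hline
$\ka,\ k,\ \sigma$ & \S\ref{secFields} & weights of $\Psi$ and $Z$, and the ratio $k/\ka$\\ \hline
$H,\ \Sigma$ & \S\ref{secFields} & free critical field, increment of $S_n$\\ \hline
$W,\ G$ & \S\ref{secFields} & scaled interaction part of $A_n$, scaled $\cR_n+\cE_n$\\ \hline
$Y_c$ & Lemma~\ref{lemCrit} & scaled critical field\\ \hline
$\cF,\ \cM$ & \S\ref{secFluct} & logarithm of the fluctuation integral, tadpole term\\ \hline
$J,\ \ell$ & \S\ref{secRen} & left inverse of $B_{n+1}$, mass extraction\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{CPC} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. Power series representations for complex bosonic effective actions. I. A small field renormalization group step. \emph{J. Math. Phys.} 51 (2010), 053305.
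\bibitem{ParOv} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. Complex bosonic many-body models: overview of the small field parabolic flow. arXiv:1609.00968.
\bibitem{POA} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. Operators for parabolic block spin transformations. arXiv:1609.00971.
\bibitem{SUB} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. Power series representations for complex bosonic effective actions. III. Substitution and fixed point equations. arXiv:1609.00961.
\bibitem{BlockSpin} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. The algebra of block spin renormalization group transformations. arXiv:1609.00966.
\bibitem{PAR1} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. The small field parabolic flow for bosonic many-body models: Part 1 --- Main results and algebra. \emph{Ann. Henri Poincar\'e} 20 (2019), 1--62. arXiv:1609.01745.
\bibitem{PAR2} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. The small field parabolic flow for bosonic many-body models: Part 2 --- Fluctuation integral and renormalization. arXiv:1609.01746.
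\bibitem{BGE} T.~Balaban, J.~Feldman, H.~Kn\"orrer, E.~Trubowitz. The small field parabolic flow for bosonic many-body models: Part 4 --- Background and critical field estimates. arXiv:1609.01748.
\bibitem{Dim} J.~Dimock. The renormalization group according to Balaban. I. Small fields. arXiv:1108.1335.
\bibitem{GK} K.~Gaw\c edzki, A.~Kupiainen. A rigorous block spin approach to massless lattice theories. \emph{Comm. Math. Phys.} 77 (1980), 31--64.
\end{thebibliography}
\end{document}
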